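\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gfd}{Gfd}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{im}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
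\newcommand{\cR}{\mathcal R}
\newcommand{\Db}{\mathbf D^{b}}
\newcommand{\KI}[1]{\mathbf K(\operatorname{Inj}#1)}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\NN}{\mathbb N}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\begin{center}
{\large\bfseries Direct products of Gorenstein flat modules over noetherian rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bfseries Abstract}
\begingroup
\leftskip10truemm \rightskip10truemm \noindent
We characterize the commutative noetherian rings $R$ over which Gorenstein flat modules are closed under direct products. The criterion concerns only the primes $\fp$ at which $R$ is not Gorenstein. It requires $R/\fp$ to be Gorenstein on a nonempty open set, and it imposes a condition at the completions which is strictly weaker than Gorensteinness of the formal fibres over $\fp$. Closure under direct products can be tested on countable powers of countably generated modules, and it is equivalent to closure of Gorenstein injective modules under direct sums. We also construct a two-sided artinian ring with a countably generated projectively coresolved Gorenstein flat module whose countable power has infinite Gorenstein flat dimension. A commutative noetherian local ring of dimension one has such a module as well. These results strengthen a theorem of Dai and Hu, whose ring is coherent but not noetherian.
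\par
\endgroup

\section{Introduction}

All rings in this paper are associative and unital, and a module is a left module unless we say otherwise. We write $\GF(R)$ for the class of Gorenstein flat $R$-modules (see \cite{EJT}) and $\Gfd_R$ for the associated dimension. This class contains the projectively coresolved Gorenstein flat (PGF) modules of \v{S}aroch and \v{S}\v{t}ov\'i\v{c}ek (see \cite[Section 4]{SS}). The definitions are given in Subsection~\ref{sec:GF}.

Flat $R$-modules are closed under direct products exactly when $R$ is right coherent (see \cite[Theorem 2.1]{Chase}). Christensen, Foxby and Holm asked for a description of the commutative rings for which $\GF(R)$ is closed under direct products (see \cite[Problem 4.12]{Survey}). Coherence is necessary by \cite[Proposition 4.13]{SS}. For a commutative noetherian ring, it is sufficient to have a dualizing complex (see \cite[Theorem 5.7]{CFH}), or to be Gorenstein at all nonmaximal primes (see \cite[Proposition 6.21]{MS}).

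Dai and Hu proved that coherence is not sufficient. They found a commutative coherent local ring of dimension zero and a countably generated PGF module $B$ with $\Gfd B^{\NN}=\infty$ (see \cite[Theorem 1.1]{DH}). Their ring is not noetherian. Our first result obtains the same conclusion under chain conditions.

\begin{theorem}\label{thm:examples}
There are rings $R$ of each of the following two kinds,
\begin{enumerate}
\item left and right artinian, with radical cube zero,
\item commutative noetherian, local and Cohen--Macaulay of dimension one,
\end{enumerate}
which admit a countably generated PGF module $B$ and an injective right module $I$ such that $\Tor_n^R(I,B^{\NN})\ne0$ for all $n\ge1$. In particular, $\Gfd_RB^{\NN}=\infty$. The complex defining $B$ can be chosen one-periodic, with countably generated free terms.
\end{theorem}

A commutative artinian ring has a dualizing complex. Hence the ring in (1) cannot be commutative, and the dimension in (2) cannot be lowered.

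Our main result decides, for every individual commutative noetherian ring $R$, whether such a module $B$ exists. Write $\Db(R)$ for the bounded derived category of finitely generated $R$-modules, and $\thick(\cX)$ for the thick subcategory generated by a class $\cX$. For a prime $\fp$, let $K(\fp)$ be the Koszul complex on a finite generating sequence of $\fp$, let $E(\fp)$ be the injective hull of $R/\fp$, and set $\Omega(\fp)=K(\fp)\otimes_RE(\fp)$. If $(R,\fm)$ is local, set
$$
\cS(R)=\thick\bigl(K(\fm),\Omega(\fm)\bigr),\qquad
\cN(R)=\{X\in\Db(R):K(\fm)\otimes_RX\in\cS(R)\}.
$$
For general $R$, we call $Y\in\Db(R)$ \emph{negligible at $\fq$} if $Y_\fq\in\cN(R_\fq)$. This is the case, for example, if $Y_\fq$ has finite projective dimension or finite injective dimension.

\begin{theorem}\label{thm:main}
The following conditions on a commutative noetherian ring $R$ are equivalent.
\begin{enumerate}
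\item Every direct product of Gorenstein flat $R$-modules is Gorenstein flat.
\item $\Gfd_RB^{\NN}<\infty$ for every countably generated PGF module $B$.
\item Every prime $\fp$ for which $R_\fp$ is not Gorenstein has these two properties.
\begin{enumerate}
\item[(a)] The ring $(R/\fp)_s$ is Gorenstein for some $s\notin\fp$.
\item[(b)] If $\fq\supsetneq\fp$ is prime and $Q$ is the completion of $R_\fq$, then $Q\otimes_R\Omega(\fp)$ lies in $\thick\{X_\fp:X\in\cN(Q)\}\subseteq\Db(Q_\fp)$.
\end{enumerate}
\item For every prime $\fp$, there is a complex $Z\in\Db(R)$, negligible at all primes, such that $Z_\fp$ is nonzero and has finite injective dimension.
\item The character module of every Gorenstein injective module is Gorenstein flat.
\item Every direct sum of Gorenstein injective modules is Gorenstein injective.
\end{enumerate}
\end{theorem}

Property (b) holds whenever the formal fibre $Q\otimes_Rk(\fp)$ is Gorenstein. The criterion then becomes purely ring-theoretic.

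\begin{corollary}\label{cor:main}
Let $R$ be a commutative noetherian ring, and let $N$ be the set of primes $\fp$ for which $R_\fp$ is not Gorenstein.
\begin{enumerate}
\item Suppose that $\widehat{R_\fq}\otimes_Rk(\fp)$ is Gorenstein for all $\fp\in N$ and all primes $\fq\supsetneq\fp$. Then $\GF(R)$ is closed under direct products if and only if the Gorenstein locus of $R/\fp$ contains a nonempty open set for every $\fp\in N$.
\item In general, $\GF(R)$ is closed under direct products if and only if this openness condition holds and $\GF(R_\fm)$ is closed under direct products for every maximal ideal $\fm$.
\end{enumerate}
\end{corollary}

We make three comments on Theorem~\ref{thm:main}. First, it answers \cite[Problem 4.12]{Survey} for noetherian rings; we do not treat the nonnoetherian case. It contains both sufficient conditions quoted above, since a dualizing complex serves as $Z$ in (4), and maximal ideals always satisfy (a) and (b). Condition (2) sharpens, for these rings, the test with $|R|+\aleph_0$ arbitrary factors in \cite[Theorem 1.3]{DH}.

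Second, one cannot replace (b) by Gorensteinness of the formal fibre, or by any other condition on the domains $R/\fp$. Proposition~\ref{prop:sharp} gives two local rings which have the same quotient domains and are Gorenstein at no prime, and exactly one of them satisfies (1).

Last, the equivalence of (5) and (6), and their equivalence with the existence of Gorenstein injective covers, is due to Iacob \cite{Iacob} and to Hua, Li and Zhang \cite[Theorem A]{HLZ}. The implication $(5)\Rightarrow(1)$ is standard, and we prove its converse. Hua, Li and Zhang construct one-dimensional Cohen--Macaulay rings for which (5) fails (see \cite[Examples B and D]{HLZ}). Their local example is the closest precedent for Theorem~\ref{thm:examples}(2). By Theorem~\ref{thm:main}, both of their rings also fail (1).

The main step is to show that (a) is necessary for a single ring, with no extension of $R$ at our disposal. We prove that if a local ring is normally flat along a non-Gorenstein quotient $A$, and $A$ builds a nonzero perfect complex, then every negligible complex built from $A$ is perfect (Proposition~\ref{prop:rigidity}). For sufficiency, we construct the complexes in (4) by correcting one prime at a time. The use of the subcategories $\cS(R)$ is modelled on work of Iyengar and Krause \cite{IK}, who describe total acyclicity through the thick subcategory generated by the ring and a dualizing complex. The examples use the two periodic complexes of \cite[proof of Theorem 5.7]{KMOT}, as does \cite{DH}.

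Section~\ref{sec:prelim} collects the tools and reduces the problem to countable powers. Section~\ref{sec:examples} proves Theorem~\ref{thm:examples}. Section~\ref{sec:criteria} proves Theorem~\ref{thm:main}, and Section~\ref{sec:fibres} proves Corollary~\ref{cor:main} and discusses its hypothesis.

\section{Preliminaries}\label{sec:prelim}

We fix notation and state the results that we quote. In Subsections~\ref{sec:thick} and~\ref{sec:countable}, the ring $R$ is commutative noetherian.

\subsection{Gorenstein flat modules and periodic complexes}\label{sec:GF}

Let $\cT(R)$ be the class of acyclic complexes $F$ of flat modules such that $I\otimes_RF$ is acyclic for every injective right module $I$. The cycle modules of these complexes are the \emph{Gorenstein flat} modules, and the cycle modules of those with projective terms are the \emph{PGF} modules. An acyclic complex $J$ of injective modules is \emph{totally acyclic} if $\Hom_R(I,J)$ is acyclic for every injective module $I$. Its cycle modules are called \emph{Gorenstein injective}. We write $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$.

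For injective $I$, one has $\Tor_n^R(I,M)=0$ when $n>\Gfd_RM$. Thus an acyclic complex of flat modules with Gorenstein flat cycles lies in $\cT(R)$. If $R$ is right coherent, it follows that $\GF(R)$ is closed under direct products if and only if $\cT(R)$ is.

\begin{lemma}\label{lem:periodic}
Let $R$ be right coherent, let $F\in\cT(R)$ have countably generated free terms, and let $I$ be an injective right module such that $I\otimes_RF^{\NN}$ is not acyclic. Then there is a module $B$ with all the properties in Theorem~\ref{thm:examples}, for this $I$.
\end{lemma}

\begin{proof}
Let $P=\bigoplus_nF_n$, let $\delta:P\to P$ be induced by the differential, and set $B=\ker\delta=\im\delta$. The one-periodic complex $(P,\delta)$ is the direct sum of all translates of $F$. Hence it lies in $\cT(R)$ and has $F$ as a direct summand. The homology of $I\otimes_R(P^{\NN},\delta^{\NN})$ is therefore nonzero, and it is the same in each degree. The nonnegative part of $(P^{\NN},\delta^{\NN})$ is a flat resolution of $B^{\NN}$, which gives the assertion on Tor.
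\end{proof}

\subsection{Thick subcategories and localization}\label{sec:thick}

Let $F$ be a complex of flat modules and $J$ a complex of injective modules. The functors $-\otimes_RF$ and $\Hom_R(-,J)$ send bounded acyclic complexes to acyclic complexes. They therefore define exact functors on the bounded derived category of all modules, and their kernels are thick. For $Y\in\Db(R)$ and complexes $F_i$ of flat modules, one has
\begin{equation}\label{eq:basic}
Y\otimes_R\prod_iF_i\simeq\prod_i(Y\otimes_RF_i),\qquad
Y\otimes_RJ^+\simeq\Hom_R(Y,J)^+.
\end{equation}
We use the following four facts.

\smallskip
\noindent\textbf{(F1)} The homotopy category $\KI R$ of complexes of injective modules is compactly generated. Injective resolutions embed $\mathbf D^+(R)$ in it and identify $\Db(R)$ with the compact objects. For $Y\in\Db(R)$, the morphisms $Y\to\Sigma^nJ$ form the module $H^n\Hom_R(Y,J)$ (see \cite[Lemma 2.1 and Proposition 2.3]{Krause}). Coproducts are formed degreewise. Hence the direct limit of a sequence of complexes with a common lower cohomological bound is its homotopy colimit in $\KI R$.

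\smallskip
\noindent\textbf{(F2)} Let $\cX\subseteq\Db(R)$ be thick, let $\Loc(\cX)$ be the localizing subcategory of $\KI R$ that it generates, and let $\cQ=\KI R/\Loc(\cX)$. Each morphism from a compact object to an object of $\Loc(\cX)$ factors through an object of $\cX$. The quotient functor preserves coproducts and compact objects, and $\Db(R)/\cX\to\cQ$ is fully faithful. For each object $W$, there is $J\in\cX^\perp$ with $\Hom_{\cQ}(-,W)\cong\Hom_{\KI R}(-,J)$. Here $\cX^\perp$ consists of the objects receiving no nonzero morphism from $\cX$. See \cite[Sections 1 and 2]{NeemanLoc}.

\smallskip
\noindent\textbf{(F3)} Let $R$ be local and $0\ne X\in\Db(R)$. If $X$ is perfect, then $\thick(X)$ contains every perfect complex with homology of finite length, by the theorem of Hopkins and Neeman \cite{NeemanTower}. Apply this to the Matlis dual of $K(\fm)\otimes_RX$ when $X$ has finite injective dimension. It shows that $\thick(X)$ then contains every complex of finite injective dimension with homology of finite length. Thus $\cS(R)$ is independent of the chosen generators and is closed under Matlis duality. The subcategory $\cN(R)$ is thick and contains all objects of finite projective or finite injective dimension. Since $\Omega(\fm)$ is a shift of the Matlis dual of $K(\fm)$, it is perfect exactly when $R$ is Gorenstein.

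\smallskip
\noindent\textbf{(F4)} Morphisms in $\Db(R)$ commute with localization. Thus a morphism $X_\fp\to X'_\fp$ lifts to $\Db(R)$ after multiplication by a unit of $R_\fp$, and so does its cone. It follows that every $R_\fp$-complex with homology of finite length is isomorphic to $Y_\fp$ for some $Y\in\thick(R/\fp)$. It also follows that $Y_\fp\in\thick(X_\fp)$ implies $Y_s\in\thick(X_s)$ for some $s\notin\fp$.

\smallskip
We write $K(\mathbf x)$ for the Koszul complex on a finite sequence $\mathbf x$. The next lemma is the usual detection of acyclicity by support.

\begin{lemma}\label{lem:support}
If a complex $C$ of $R$-modules is not acyclic, then there is a sequence $\mathbf x$ generating a prime $\fq$ such that $H(K(\mathbf x)\otimes_RC)$ is a nonzero $k(\fq)$-vector space.
\end{lemma}

\begin{proof}
Among the sequences with $H(K(\mathbf x)\otimes_RC)\ne0$, choose one for which $\fq=(\mathbf x)$ is maximal. The ideal $\fq$ annihilates this homology, and every $s\notin\fq$ acts bijectively on it by maximality. The assertion follows.
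\end{proof}

\begin{lemma}\label{lem:test}
Let $F$ be a complex of flat modules. Then $E(\fp)\otimes_RF$ is acyclic if and only if $\Omega(\fp)\otimes_RF$ is. Moreover, $F\in\cT(R)$ if and only if $F$ is acyclic and $\Omega(\fp)\otimes_RF$ is acyclic whenever $R_\fp$ is not Gorenstein.
\end{lemma}

\begin{proof}
Suppose that $E(\fp)\otimes_RF$ is not acyclic. Its terms are $\fp$-local and $\fp$-torsion, so the prime supplied by Lemma~\ref{lem:support} is $\fp$. By (F3), $\Omega(\fp)\otimes_RF$ is not acyclic. The converse is clear. The second assertion follows because injective modules are direct sums of modules $E(\fp)$, and $\Omega(\fp)$ is perfect over $R_\fp$ when $R_\fp$ is Gorenstein.
\end{proof}

\subsection{Reduction to countable powers}\label{sec:countable}

\begin{proposition}\label{prop:countable}
Suppose that $E(\fp)\otimes_R\prod_iF_i$ is not acyclic for some family $(F_i)$ in $\cT(R)$. Then there is a module $B$ with all the properties in Theorem~\ref{thm:examples}, for $I=E(\fp)$.
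\end{proposition}

\begin{proof}
Choose $Y\in\Db(R)$ with $Y_\fp\simeq\Omega(\fp)$. By Lemma~\ref{lem:test} and \eqref{eq:basic}, after a shift there are classes $\xi_i\in H_0(Y\otimes_RF_i)$ with $\bigcap_i\ann\xi_i\subseteq\fp$. Every well-ordered descending chain of ideals of $R$ is countable (see \cite{Bass}). Hence a countable subfamily has the same intersection, and we may assume that the index set is $\NN$.

Fix $i$ and write $F=F_i$. There is a morphism to $F$ from a complex of projective modules whose cone is pure acyclic (see \cite[Proposition 8.1 and Theorem 8.6]{NeemanFlat}). After this replacement and the addition of a contractible complex, we may assume that the terms of $F$ are free. Fix bases for them.

Let $\sigma=\{e_1,\dots,e_r\}$ be a finite set of basis vectors in degree $n$. Let $C_\sigma$ be the module with generators $c_1,\dots,c_r$ and the relations which express $\sum_jc_j\otimes de_j=0$. Embed $C_\sigma$ in an injective module $E_\sigma$. The cycle $z_\sigma=\sum_jc_j\otimes e_j$ is a boundary in $E_\sigma\otimes_RF$. If $E$ is injective, each cycle of $E\otimes_RF$ supported on $\sigma$ is the image of $z_\sigma$ under a map $C_\sigma\to E$, and this map extends to $E_\sigma$. Also, the cycles of $F$ supported on $\sigma$ form a finitely generated module. Thus there is a finite set $\sigma'$ of basis vectors in degree $n+1$ with the following property. For $E=R$ and for every injective $E$, each cycle of $E\otimes_RF$ supported on $\sigma$ is the boundary of an element supported on $\sigma'$.

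Start with the support of a cycle representing $\xi_i$. Close it under $\sigma\mapsto\sigma'$ and under taking supports of differentials. The resulting countable set spans a subcomplex $P_i\in\cT(R)$, and $\xi_i$ lifts to some $\xi_i'\in H_0(Y\otimes_RP_i)$. Let $P=\bigoplus_iP_i$. The annihilator of $(\xi_i')\in H_0(Y\otimes_RP^{\NN})$ lies in $\fp$. Hence $E(\fp)\otimes_RP^{\NN}$ is not acyclic, and Lemma~\ref{lem:periodic} applies.
\end{proof}

\section{The counterexamples}\label{sec:examples}

Both constructions start from a field $k$ and the algebra $\Lambda=k[x,y]/(x,y)^2$. Write $D\Lambda=\Hom_k(\Lambda,k)$, with dual basis $1^*,x^*,y^*$. Let $U$ and $U'$ be the one-periodic complexes whose terms are free on $(e_n)_{n\ge0}$ and $(f_n)_{n\ge0}$, with differentials
$$
e_{2n}\mapsto xe_n,\qquad e_{2n+1}\mapsto ye_n,\qquad f_n\mapsto xf_{2n}+yf_{2n+1}.
$$
As in \cite[Subsection 3.1]{DH}, one has
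\begin{equation}\label{eq:UV}
H(U)=0=H(D\Lambda\otimes_\Lambda U'),\qquad
H(D\Lambda\otimes_\Lambda U)\ne0\ne H(U').
\end{equation}
Indeed, in the first two complexes the differential maps the top of each term isomorphically onto the radical of the next. In the last two, $y^*\otimes e_0$ and $xf_0$ are cycles and not boundaries. Tensor products of complexes are formed with direct sums, so the K\"unneth formula over $k$ applies.

\subsection{The artinian ring}

We use an injective hull of infinite length. The connection between such hulls and extensions of division rings goes back to \cite{RZ}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:examples}(1)}]
By \cite{Cohn}, after passing to opposite rings, there are division rings $\Delta\subseteq\Delta'$ such that $\Delta'$ has left dimension two and infinite right dimension over $\Delta$. Let $k$ be their prime field and let $S=\Delta\times\Delta'$. Regard the $(\Delta,\Delta')$-bimodule $\Delta'$ as an $S$-bimodule, and set $M=S\oplus\Delta'$. This bimodule is finitely generated on each side. Its dual $M^*=\Hom_{S^{\op}}(M,S)$ is a bimodule by $(s\varphi s')(m)=s\varphi(s'm)$. It is finitely generated on the left. It is not finitely generated on the right, since it contains $\Delta'$ as a right $\Delta$-module.

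Let $A=S\ltimes M$ be the trivial extension and let $R=\Lambda\otimes_kA$. The ring $R$ is finitely generated over $S$ on each side, so it is left and right artinian. Its radical is generated by $x$, $y$ and $M$, and has cube zero.

Let $L=S^{(\NN)}$ as a left module. In both $L$ and $M^*\otimes_SL$, each simple module has countably infinite multiplicity. Choose an isomorphism $\theta:M^*\otimes_SL\to L$. Let $(m_i,\psi_i)$ be a finite dual basis of the right module $M$. The element $\sum_im_i\otimes\psi_i$ of $M\otimes_SM^*$ commutes with $S$. Therefore
$$
a\otimes l\longmapsto\sum_iam_i\otimes\theta(\psi_i\otimes l)
$$
is a well-defined endomorphism of the free $A$-module $A\otimes_SL$. Its square is zero because $M^2=0$. Let $W$ be the resulting one-periodic complex.

Consider the injective right $A$-module $E=\Hom_{S^{\op}}(A,S)=S\oplus M^*$. An element $m\in M$ annihilates the summand $S$ and sends $\varphi\in M^*$ to $\varphi(m)\in S$. Hence $E\otimes_AW$ has the term $L\oplus(M^*\otimes_SL)$, and its differential is $\theta$ on the second summand and zero on the first. Thus $E\otimes_AW$ is acyclic.

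Since $A$ is finitely generated projective as a right $S$-module, the term of $W^{\NN}$ is $A\otimes_SL^{\NN}$. So $E\otimes_AW^{\NN}$ has the term $L^{\NN}\oplus(M^*\otimes_SL^{\NN})$, with differential $\varphi\otimes(l_n)_n\mapsto(\theta(\varphi\otimes l_n))_n$. Choose elements $\varphi_n\in M^*$ which generate a right submodule of infinite length, and a basis vector $e$ of $L$. If the cycle $(\theta(\varphi_n\otimes e))_n$ were a boundary, all the $\varphi_n$ would lie in a finitely generated right submodule of $M^*$. Hence $E\otimes_AW^{\NN}$ is not acyclic.

Now set $F=U\otimes_kW$ and $I=D\Lambda\otimes_kE\cong\Hom_{S^{\op}}(R,S)$. The terms of $F$ are countably generated free $R$-modules. The complexes $F$ and
$$
I\otimes_RF\cong(D\Lambda\otimes_\Lambda U)\otimes_k(E\otimes_AW)
$$
are acyclic. The right module $I$ is injective and contains all simple right modules, so each injective right module is a direct sum of summands of $I$. Thus $F\in\cT(R)$. Finally, $D\Lambda$ is finitely presented, whence
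$$
I\otimes_RF^{\NN}\cong E\otimes_A\bigl((D\Lambda\otimes_\Lambda U)\otimes_kW\bigr)^{\NN}.
$$
By \eqref{eq:UV}, $k$ is a direct summand of $D\Lambda\otimes_\Lambda U$ as a complex of vector spaces. Hence $E\otimes_AW^{\NN}$ is a direct summand of $I\otimes_RF^{\NN}$. Lemma~\ref{lem:periodic} completes the proof.
\end{proof}

\begin{corollary}
There is a left and right artinian ring over which a countable power of a Gorenstein projective module has infinite Gorenstein projective dimension.
\end{corollary}

\begin{proof}
Take $R$, $B$ and $I$ as above. The PGF module $B$ is Gorenstein projective by \cite[Theorem 4.4]{SS}. The module $I^+$ is flat, hence projective, and $\Ext_R^n(B^{\NN},I^+)\cong\Tor_n^R(I,B^{\NN})^+\ne0$ for all $n\ge1$.
\end{proof}

\subsection{The commutative noetherian ring}\label{sec:commutative-example}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:examples}(2)}]
Let $\Lambda'$ be a second copy of $\Lambda$, and regard $U'$ as a complex over $\Lambda'$. A complete noetherian local ring which has positive depth and contains a field is the completion of a noetherian local domain (see \cite{Lech}; the first examples of the kind used here are in \cite{FR}). Choose such a domain $A$ with $\widehat A\cong k[[t]]\otimes_k\Lambda'$, and set $R=A[x,y]/(x,y)^2$. This is a Cohen--Macaulay local ring of dimension one. Its primes are $\fp=(x,y)$ and $\fm$, and $\widehat R\cong k[[t]]\otimes_k\Lambda\otimes_k\Lambda'$.

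For $n\ge1$, let $C_n$ be the Koszul complex on $t^n$ over $k[[t]]$, and set $F^{(n)}=C_n\otimes_kU\otimes_kU'$. This is an acyclic complex of free $\widehat R$-modules, which are flat over $R$. The module $E(\fm)$ is the tensor product over $k$ of $k((t))/k[[t]]$, $D\Lambda$ and $D\Lambda'$. So $E(\fm)\otimes_RF^{(n)}\cong E(\fm)\otimes_{\widehat R}F^{(n)}$ is acyclic by \eqref{eq:UV}. The finitely generated module $Y=\Hom_A(R,A)$ satisfies $Y_\fp\cong E(\fp)$ and
$$
H(Y\otimes_RF^{(n)})\cong k[t]/(t^n)\otimes_kH(D\Lambda\otimes_\Lambda U)\otimes_kH(U').
$$
A power of $\fm$ annihilates this homology. Thus $E(\fp)\otimes_RF^{(n)}$ is acyclic, and $F^{(n)}\in\cT(R)$.

By \eqref{eq:UV}, there are classes $\xi_n\in H_0(Y\otimes_RF^{(n)})$ with $t^{n-1}\xi_n\ne0$. For $s\in R\setminus\fp$, the module $\widehat R/s\widehat R$ has finite length, so $s$ divides a power of $t$ in $\widehat R$. Hence $s$ does not annihilate $(\xi_n)_n$. By \eqref{eq:basic}, $E(\fp)\otimes_R\prod_nF^{(n)}$ is not acyclic, and Proposition~\ref{prop:countable} applies.
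\end{proof}

\section{Criteria for closure under direct products over commutative noetherian rings}\label{sec:criteria}

From now on, all rings are commutative noetherian, and unadorned tensor products are over $R$. We first relate negligible complexes to $\cT(R)$. We then prove that property (a) is necessary, and construct the complexes in condition (4).

\subsection{Negligible complexes}

For a prime $\fq$ with chosen generators $x_1,\dots,x_r$, write $K_a=K(x_1^a,\dots,x_r^a)$. Let $\cC(\fq)$ be the class of complexes $K_a\otimes F$, where $a\ge1$ and $F$ is a complex of flat $R_\fq$-modules such that $K(\fq)\otimes F$ and $\Omega(\fq)\otimes F$ are acyclic.

We have $\cC(\fq)\subseteq\cT(R)$ by Lemma~\ref{lem:test}. Indeed, $K_a\otimes F$ is acyclic by (F3), and $\Omega(\fq)\otimes K_a\otimes F$ is acyclic. For $\fp\ne\fq$, either $E(\fp)_\fq=0$ or $(K_a)_\fp$ is contractible. Moreover, \eqref{eq:basic} gives
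\begin{equation}\label{eq:C}
K_a\otimes J^+\in\cC(\fq)\quad\text{for all }J\in\cS(R_\fq)^\perp\subseteq\KI{R_\fq}.
\end{equation}

\begin{lemma}\label{lem:negligible}
Let $Y\in\Db(R)$ and let $\fq$ be a prime. Then $H(Y\otimes F)_\fq=0$ for all $F\in\cT(R)$ if and only if $Y$ is negligible at every prime contained in $\fq$.
\end{lemma}

\begin{proof}
Suppose that $H(Y\otimes F)_\fq\ne0$ with $F\in\cT(R)$. Lemma~\ref{lem:support} gives a prime $\fp=(\mathbf x)\subseteq\fq$ such that $(K(\mathbf x)\otimes Y)_\fp\otimes F$ is not acyclic. Since $-\otimes F$ annihilates $\cS(R_\fp)$, it follows from (F3) that $Y$ is not negligible at $\fp$.

Conversely, the vanishing passes to smaller primes, so it suffices to show that $Y$ is negligible at $\fq$. By \eqref{eq:basic} and \eqref{eq:C}, $\Hom(K(\fq)\otimes Y_\fq,J)$ is acyclic for all $J\in\cS(R_\fq)^\perp$. Hence $K(\fq)\otimes Y_\fq\in\cS(R_\fq)$ by (F2).
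\end{proof}

\begin{lemma}\label{lem:uniform}
Let $\cC$ be a class of complexes, closed under shifts, such that all direct products of its members lie in $\cT(R)$. If $Y\in\Db(R)$ is negligible at every prime contained in $\fp$, then a single element $s\notin\fp$ annihilates $H(Y\otimes F)$ for all $F\in\cC$.
\end{lemma}

\begin{proof}
Otherwise, for each $s\notin\fp$ choose $F^{(s)}\in\cC$ and $\xi_s\in H_0(Y\otimes F^{(s)})$ with $s\xi_s\ne0$. The family $(\xi_s)$ is nonzero in $H_0(Y\otimes\prod_sF^{(s)})_\fp$, contrary to Lemma~\ref{lem:negligible}.
\end{proof}

\subsection{Necessity of the openness condition}

A local ring with a nonzero perfect complex of finite injective dimension is Gorenstein (see \cite{Foxby}). We need a version for morphisms. Its proof uses tensor nilpotence, as in \cite{NeemanTower}.

\begin{lemma}\label{lem:morphism}
Let $(A,\fm,k)$ be local, and let $g:P_1\to P_2$ be a morphism of perfect complexes with $k\otimes^{\mathbf L}_Ag\ne0$. If $g$ factors in $\mathbf D(A)$ through a bounded complex of injective modules, then $A$ is Gorenstein.
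\end{lemma}

\begin{proof}
In this proof, tensor products are derived and taken over $A$. Let $\eta:A\to P_1^*\otimes P_2$ be adjoint to $g$, and let $h:C\to A$ be its fibre. Then $C$ is perfect. Since $k\otimes\eta$ is nonzero, it is a split monomorphism, so $h\otimes k=0$. If $M'\to M\to M''$ is an exact triangle with $h^{\otimes a}\otimes M'=0$ and $h^{\otimes b}\otimes M''=0$, then $h^{\otimes b}\otimes M$ factors through $M'$, and hence $h^{\otimes(a+b)}\otimes M=0$. It follows that $h^{\otimes n}\otimes K(\fm)=0$ for some $n$.

Pass to the quotient of $\mathbf D(A)$ by the thick subcategory of objects isomorphic to bounded complexes of injective modules. Tensoring with a perfect complex descends to this quotient. There $\eta=0$, so $h$ is a split epimorphism. The zero morphism $h^{\otimes n}\otimes K(\fm)$ is then a split epimorphism too. Thus $K(\fm)$ has finite injective dimension, and $A$ is Gorenstein.
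\end{proof}

For the next two results, let $(R,\fm,k)$ be local, let $\fa\subseteq\fm$ be an ideal, and set $A=R/\fa$. We assume that
\begin{equation}\label{eq:normally-flat}
\fa^n/\fa^{n+1}\text{ is a free $A$-module for every }n\ge0.
\end{equation}
Write $\rho$ for the exact functor $\RHom_R(A,-):\mathbf D^+(R)\to\mathbf D^+(A)\subseteq\KI A$. A subscript on $\thick$ indicates the ring over which it is formed.

\begin{lemma}\label{lem:rees}
If $N\in\Db(A)$ and $M\in\thick_R(N)$, then $\rho M\in\Loc(N)$ in $\KI A$.
\end{lemma}

\begin{proof}
It suffices to treat $M=N$, represented by a bounded complex of finitely generated $A$-modules. Let $\cR=R[u,\fa u^{-1}]$ be the extended Rees algebra, with $\deg u=-1$. Then $G=\cR/u\cR$ is the associated graded ring of $\fa$, and reduction of coefficients gives a surjection $\cR\to A[u]$. Choose an injective quasi-isomorphism $N\otimes_AA[u]\to I$, where $I$ is a bounded below complex of graded injective $\cR$-modules. Let $C$ be its cokernel.

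The element $u$ acts surjectively on $I$ and on the acyclic complex $C$. Hence $(0:_Cu)$ is acyclic, and the snake lemma gives an exact sequence of complexes of graded $G$-modules
$$
0\longrightarrow(0:_Iu)\longrightarrow(0:_Cu)\longrightarrow N\longrightarrow0,
$$
with $N$ placed in internal degree one. Thus $I'=(0:_Iu)$ is a graded injective resolution of $\Sigma^{-1}N$ over $G$. Set $T=\Hom_{\cR}(A[u],I)$. In each internal degree $w$, there is an exact sequence of complexes of $A$-modules
\begin{equation}\label{eq:rees}
0\longrightarrow\Hom_G(A,I')_w\longrightarrow T_w\xrightarrow{\ u\ }T_{w-1}\longrightarrow0.
\end{equation}

By \eqref{eq:normally-flat}, $A$ has a resolution $P$ by finitely generated graded free $G$-modules with $P_i$ generated in degrees at least $i$. Indeed, if the $i$th syzygy has free components and vanishes below degree $i$, choose $P_i$ to map onto it, bijectively in degree $i$. The next syzygy has free components and vanishes below degree $i+1$. Consequently, $(A\otimes_GP)_v$ is a bounded complex of finite free $A$-modules for each $v$, and it is zero for $v<0$. The first term of \eqref{eq:rees} is quasi-isomorphic to
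$$
\Hom_A\bigl((A\otimes_GP)_{1-w},\Sigma^{-1}N\bigr).
$$
It therefore lies in $\thick_A(N)$ and is acyclic for $w\ge2$.

Each $H^i(T)$ is a finitely generated graded $A[u]$-module, so it vanishes in large internal degrees. By \eqref{eq:rees}, $T_w$ is acyclic for $w\ge1$, and descending induction gives $T_w\in\thick_A(N)$ for all $w$. Finally, $\cR[u^{-1}]=R[u,u^{-1}]$, and the degree zero part of $I[u^{-1}]$ is an injective resolution of $N$ over $R$. Hence $\rho N$ is the direct limit of $T_0\to T_{-1}\to\cdots$. The assertion follows from (F1).
\end{proof}

\begin{proposition}\label{prop:rigidity}
Assume \eqref{eq:normally-flat}, and assume that $\thick_R(A)$ contains a nonzero perfect complex. If some $Y\in\thick_R(A)\cap\cN(R)$ is not perfect, then $A$ is Gorenstein.
\end{proposition}

\begin{proof}
Write $K=K(\fm)$, and let $(-)^\vee$ denote Matlis duality. Set
$$
\omega=\rho(K^\vee)=(K\otimes A)^\vee,\qquad W=\rho\bigl((K\otimes Y)^\vee\bigr).
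$$
Then $\omega$ is a bounded complex of injective $A$-modules with homology of finite length. We have $(K\otimes Y)^\vee\in\thick_R(\omega)$, and $K\in\thick_R(A)$ by (F3). Lemma~\ref{lem:rees} gives $W\in\Loc(\omega)$ and $\rho K\in\Loc(A)$.

Since $Y\in\cN(R)$, the complex $(K\otimes Y)^\vee$ lies in $\thick_R(K,K^\vee)$. Thus $W\in\thick(\rho K,\omega)$, and $W$ is compact in $\cQ=\KI A/\Loc(A)$. By (F1), $W$ is the homotopy colimit of its truncations $\tau^{\le n}W\in\Db(A)$. Hence some $\tau^{\le n}W\to W$ becomes a split epimorphism in $\cQ$. By (F2), this morphism factors through an object $W_0\in\thick_A(\omega)$. Form a triangle
$$
W_0\longrightarrow W\xrightarrow{\ \beta\ }V\longrightarrow\Sigma W_0
$$
in $\KI A$. Then $V\in\Loc(\omega)$, and $\beta$ vanishes in $\cQ$.

As $Y$ is not perfect, $\Ext_A^j(k,W)\cong\Tor_j^R(k,K\otimes Y)^\vee$ is nonzero for arbitrarily large $j$. On the other hand, $\Ext_A^j(k,W_0)=0$ for large $j$. So there is $\gamma:\Sigma^{-j}k\to W$ with $\beta\gamma\ne0$ in $\KI A$.

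We now use the factorization property in (F2) three times. The morphism $\gamma$ factors through some $W_1\in\thick_A(\omega)$. The composite $W_1\to W\to V$ vanishes in $\cQ$, so it factors through an object of $\Loc(A)$, and hence through a perfect $A$-complex $P$. The morphism $P\to V$ factors through some $W_2\in\thick_A(\omega)$. The composite $f:W_1\to P\to W_2$ satisfies $\Ext_A^j(k,f)\ne0$, because $\beta\gamma\ne0$.

Thus $f^\vee$ is a morphism of perfect $A$-complexes with $\Tor_j^A(k,f^\vee)\ne0$. It factors through the bounded complex of injective modules $P^\vee$. By Lemma~\ref{lem:morphism}, $A$ is Gorenstein.
\end{proof}

We return to an arbitrary commutative noetherian ring $R$.

\begin{corollary}\label{cor:necessary}
If $\GF(R)$ is closed under direct products and $R_\fp$ is not Gorenstein, then $(R/\fp)_s$ is Gorenstein for some $s\notin\fp$.
\end{corollary}

\begin{proof}
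Let $A=R/\fp$, and choose $Y\in\thick_R(A)$ with $Y_\fp\simeq\Omega(\fp)$. This complex is negligible at every prime contained in $\fp$. By Lemma~\ref{lem:uniform}, some $s\notin\fp$ annihilates $H(Y\otimes F)$ for all $F\in\cT(R)$. By Lemma~\ref{lem:negligible}, $Y$ is negligible at every prime not containing $s$.

Apply generic freeness \cite[Theorem 24.1]{Matsumura} to the finitely generated $A$-algebra $\bigoplus_n\fp^n/\fp^{n+1}$, and apply (F4) to $K(\fp)$. After replacing $s$ by a multiple outside $\fp$, all $(\fp^n/\fp^{n+1})_s$ are projective over $A_s$, and $K(\fp)_s\in\thick(A_s)$. Let $\fq\supseteq\fp$ with $s\notin\fq$. The complex $Y_\fq$ is not perfect, since $Y_\fp$ is not. Proposition~\ref{prop:rigidity}, applied to $R_\fq$ and $\fp R_\fq$, shows that $A_\fq$ is Gorenstein.
\end{proof}

\subsection{Construction of negligible complexes}

The first part of the next proof adapts the arguments for openness of Gorenstein loci and of loci of finite injective dimension (see \cite{GM,Kimura}).

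\begin{lemma}\label{lem:spread}
Let $\fp$ be a prime such that $R_\fp$ is Gorenstein or property \textup{(a)} holds. If $Y\in\Db(R)$ is negligible at $\fp$, then $Y$ is negligible at all primes in a nonempty open subset of $V(\fp)$.
\end{lemma}

\begin{proof}
We may invert finitely many elements outside $\fp$. Choose $X\in\Db(R)$ with $X_\fp\simeq\Omega(\fp)$. We first arrange that $X$ is negligible on $V(\fp)$. If $R_\fp$ is Gorenstein, we may assume that $X$ is perfect, by (F4).

Otherwise, we may assume that $A=R/\fp$ is Gorenstein and that the homology of $K=K(\fp)$ is free over $A$. Let $r$ be the length of $K$. Choose $n$ with $\Ext_R^j(K,X)=0$ and $\Ext_R^j(A,X)_\fp=0$ for all $j\ge n$. We may assume that $\Ext_R^j(A,X)=0$ for $n\le j\le n+r$. The fibre $K'$ of $K\to A$ is a finite extension of copies of $\Sigma^iA$ with $1\le i\le r$, and $\Ext_R^j(A,X)$ is a quotient of $\Ext_R^{j-1}(K',X)$ for $j\ge n$. By induction, $\Ext_R^j(A,X)=0$ for all $j\ge n$. Thus $\RHom_R(A,X)\in\Db(A)$, and we may assume that it is perfect over the domain $A$. For $\fq\supseteq\fp$, the complex
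$$
\RHom_{R_\fq}(k(\fq),X_\fq)\simeq\RHom_{A_\fq}\bigl(k(\fq),\RHom_R(A,X)_\fq\bigr)
$$
is bounded. So $X_\fq$ has finite injective dimension, as required.

By hypothesis and (F4), we may also assume that $K(\fp)\otimes Y\in\thick(R,X)$. Then $K(\fp)\otimes Y$ is negligible at each $\fq\supseteq\fp$. For such $\fq$, the complex $K(\fq)$ is a direct summand of $K(\fq)\otimes K(\fp)$. Hence $Y$ is negligible at $\fq$.
\end{proof}

\begin{lemma}\label{lem:modify}
Suppose that all direct products of members of $\cC(\fq)$ lie in $\cT(R)$. Let $Y\in\Db(R)$ be negligible at every prime properly contained in $\fq$. Then there is an exact triangle
$$
L\longrightarrow\widetilde Y\longrightarrow Y'\longrightarrow\Sigma L
$$
in which $L\in\thick(R/\fq)$, the complex $\widetilde Y$ is a nonempty finite direct sum of shifts of $Y$, and $Y'$ is negligible at $\fq$.
\end{lemma}

\begin{proof}
The modules $H(Y\otimes F)$ with $F\in\cC(\fq)$ are $R_\fq$-modules. By Lemma~\ref{lem:uniform}, their common annihilator is contained in no prime $\fp\subsetneq\fq$. Hence it contains $\fq^n$ for some $n\ge1$. The dual $K_a^*=\Hom_R(K_a,R)$ is a shift of $K_a$. So \eqref{eq:basic} and \eqref{eq:C} show that
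$$
\fq^n\cdot H\Hom(K_a^*\otimes Y_\fq,J)=0\quad\text{for all }a\ge1\text{ and }J\in\cS(R_\fq)^\perp.
$$
Let $\Gamma=\varinjlim_aK_a^*\otimes Y_\fq$ be the local cohomology complex, with its canonical morphism $\Gamma\to Y_\fq$. This morphism becomes a quasi-isomorphism after tensoring with $K(\mathbf y)$, whenever the ideal $(\mathbf y)$ has radical $\fq$. By (F1) and the Milnor exact sequence, $\fq^{2n}$ annihilates $\Hom_{\KI{R_\fq}}(\Gamma,J)$ for all $J\in\cS(R_\fq)^\perp$. By (F2), it annihilates the identity of $\Gamma$ in
$$
\cQ=\KI{R_\fq}/\Loc(\cS(R_\fq)).
$$

Let $\mathbf y=y_1,\dots,y_m$ generate $\fq^{2n}$. For a complex $X$, write $\widetilde X=\bigoplus_{i=0}^m(\Sigma^iX)^{\binom mi}$. Taking the cones of $y_1,\dots,y_m$ in turn gives isomorphisms in $\cQ$,
$$
K(\mathbf y)\otimes Y_\fq\cong K(\mathbf y)\otimes\Gamma\cong\widetilde\Gamma.
$$
Compose them with $\widetilde\Gamma\to\widetilde Y_\fq$. We obtain a morphism $K(\mathbf y)\otimes Y_\fq\to\widetilde Y_\fq$ in $\cQ$ whose cone is annihilated by the functor $K(\fq)\otimes-$. By (F2), this morphism is represented in $\Db(R_\fq)$ by a roof
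$$
K(\mathbf y)\otimes Y_\fq\longleftarrow L'\xrightarrow{\ f\ }\widetilde Y_\fq,
$$
where the cone of the left arrow lies in $\cS(R_\fq)$. Thus $L'$ has homology of finite length. The complex $K(\fq)\otimes\operatorname{cone}(f)$ vanishes in $\cQ$, so $\operatorname{cone}(f)\in\cN(R_\fq)$. By (F4), a unit multiple of $f$ is the localization of a morphism $L\to\widetilde Y$ with $L\in\thick(R/\fq)$. Take $Y'$ to be its cone.
\end{proof}

\begin{proposition}\label{prop:glue}
Suppose that property \textup{(a)} holds at all non-Gorenstein primes, and that, for each prime $\fq$, all direct products of members of $\cC(\fq)$ lie in $\cT(R)$. Then condition \textup{(4)} of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
For $Y\in\Db(R)$, let $\Phi(Y)$ be the closure of the set of primes at which $Y$ is not negligible. This set is dense in each irreducible component of $\Phi(Y)$. By Lemma~\ref{lem:spread}, $Y$ is therefore not negligible at any minimal element of $\Phi(Y)$.

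Fix $\fp$. By (F4), there are complexes $Y$ such that $Y_\fp$ is nonzero of finite injective dimension. Choose one for which $\Phi(Y)$ is minimal. Suppose that $\Phi(Y)$ is nonempty, and let $\fq$ be a minimal element. Then $\fq\not\subseteq\fp$, because $Y$ is negligible at all primes contained in $\fp$. Let $Y'$ be given by Lemma~\ref{lem:modify}. Outside $V(\fq)$, it agrees with a nonempty sum of shifts of $Y$. Hence $Y'_\fp$ is nonzero of finite injective dimension, and $\Phi(Y')\subseteq\Phi(Y)$. If $\fq$ belonged to $\Phi(Y')$, it would be a minimal element, although $Y'$ is negligible at $\fq$. So $\Phi(Y')\subsetneq\Phi(Y)$, a contradiction. Thus $\Phi(Y)$ is empty, and we take $Z=Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
The implication $(1)\Rightarrow(2)$ is clear, and Proposition~\ref{prop:countable} gives the converse. Corollary~\ref{cor:necessary} and Proposition~\ref{prop:glue} give $(1)\Rightarrow(4)$.

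For $(4)\Rightarrow(5)$, we use the theorem that every acyclic complex of cotorsion modules has cotorsion cycles (see \cite{BCE}). It implies that $\Hom_R(R_\fq,C)$ represents $\RHom_R(R_\fq,C)$ for every complex $C$ of cotorsion modules. Let $J$ be a totally acyclic complex of injective modules. Then $\Hom_R(-,J)$ annihilates $R_\fq$ and $E(\fq)$, and hence $\cS(R_\fq)$, for every prime $\fq$.

Let $Z$ be negligible at all primes, and suppose that $\Hom_R(Z,J)$ is not acyclic. By Lemma~\ref{lem:support}, there is a prime $\fq=(\mathbf x)$ such that the homology of $C=\Hom_R(K(\mathbf x)\otimes Z,J)$ is a nonzero $k(\fq)$-vector space. The terms of $C$ are pure injective, hence cotorsion, and $C\simeq C_\fq$. Therefore
$$
C\simeq\RHom_R(R_\fq,C)\simeq\Hom_R(K(\mathbf x)\otimes Z_\fq,J)\simeq0,
$$
a contradiction. So $Z\otimes J^+$ is acyclic, by \eqref{eq:basic}. Given $\fp$, choose $Z$ as in (4). Then $\Omega(\fp)\in\thick(Z_\fp)$ by (F3), so $\Omega(\fp)\otimes J^+$ is acyclic. By Lemma~\ref{lem:test}, $J^+\in\cT(R)$, which proves (5).

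For $(5)\Rightarrow(1)$, let $(M_i)$ be a family in $\GF(R)$. The module $(\bigoplus_iM_i)^+$ is Gorenstein injective by \cite[Theorem 3.6]{Holm}, so $(\bigoplus_iM_i)^{++}$ is Gorenstein flat. It contains $\prod_iM_i$ as a pure submodule, and $\GF(R)$ is closed under pure submodules (see \cite[Lemma 2.1 and Subsection 4.1]{DH}). Thus (1), (2), (4) and (5) are equivalent. Each of (5) and (6) is equivalent to closure of Gorenstein injective modules under direct limits, by \cite{Iacob} and \cite[Theorem A]{HLZ}, respectively.

Next assume these conditions. Property (a) holds by Corollary~\ref{cor:necessary}. For (b), take $Z$ as in (4). Flat base change sends $\cS(R_\fq)$ into $\cS(Q)$, so $X=Q\otimes Z$ lies in $\cN(Q)$. Since $\Omega(\fp)\in\thick(Z_\fp)$, we have $Q\otimes\Omega(\fp)\in\thick(X_\fp)$. This proves (3).

It remains to prove $(3)\Rightarrow(4)$. By Proposition~\ref{prop:glue}, it suffices to show that $F=\prod_iF_i$ lies in $\cT(R)$ when all $F_i$ lie in $\cC(\fq)$. We use Lemma~\ref{lem:test}. The complex $F$ is acyclic. If $\fp\not\subseteq\fq$, then $\Omega(\fp)\otimes F=0$. The complex $\Omega(\fq)\otimes F$ is acyclic by \eqref{eq:basic} over $R_\fq$.

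Let $\fp\subsetneq\fq$ with $R_\fp$ not Gorenstein. Let $Q$ be the completion of $R_\fq$, and set $G=\prod_i(Q\otimes F_i)$. For $X\in\cN(Q)$, each $K_a\otimes X$ lies in $\cS(Q)$, and hence in $\cS(R_\fq)$ after restriction of scalars. By the definition of $\cC(\fq)$, the complexes $X\otimes_Q(Q\otimes F_i)$ are acyclic. So $X\otimes_QG$ is acyclic by \eqref{eq:basic} over $Q$. Property (b) now shows that $\Omega(\fp)\otimes G$ is acyclic.

Choose $Y\in\Db(R)$ with $Y_\fp\simeq\Omega(\fp)$. Each $H(Y\otimes F_i)$ is an $R_\fq$-module annihilated by a power of $\fq$. Thus $Y\otimes F_i\to Y\otimes Q\otimes F_i$ is a quasi-isomorphism. Taking direct products gives $Y\otimes F\simeq Y\otimes G$, and localizing at $\fp$ shows that $\Omega(\fp)\otimes F$ is acyclic.
\end{proof}

\section{Formal fibres and the local condition}\label{sec:fibres}

We now compare property (b) with Gorensteinness of the formal fibre.

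\begin{proposition}\label{prop:fibre}
Let $\fp\subseteq\fq$ be primes with $R_\fp$ not Gorenstein. Let $Q$ be the completion of $R_\fq$, and let $D$ be a dualizing complex of $Q$. Then $Q\otimes k(\fp)$ is Gorenstein if and only if $Q\otimes\Omega(\fp)\in\thick(Q_\fp,D_\fp)$.
\end{proposition}

\begin{proof}
The complex $M=Q\otimes\Omega(\fp)\in\Db(Q_\fp)$ is supported on the primes $\fr$ of $Q$ lying over $\fp$. For such a prime, let $A=Q_\fr/\fp Q_\fr$. By flat base change, $\RHom_{Q_\fr}(A,M_\fr)$ is a finite direct sum of shifts of $A$. If the fibre is Gorenstein, every $M_\fr$ therefore has finite injective dimension. Then $\RHom_{Q_\fp}(M,D_\fp)$ is perfect, and biduality gives $M\in\thick(D_\fp)$.

Conversely, if $M\in\thick(Q_\fp,D_\fp)$, then $M_\fr\in\cN(Q_\fr)$. The map $R_\fp\to Q_\fr$ is faithfully flat. Hence $\fp Q_\fr$ satisfies \eqref{eq:normally-flat}, the complexes $M_\fr$ and $Q_\fr\otimes K(\fp)$ lie in $\thick_{Q_\fr}(A)$, and $M_\fr$ is not perfect. By Proposition~\ref{prop:rigidity}, $A$ is Gorenstein.
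\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:main}}]
Since $Q$ and $D$ lie in $\cN(Q)$, Proposition~\ref{prop:fibre} shows that Gorenstein formal fibres imply property (b). Thus (1) follows from Theorem~\ref{thm:main}. Property (b) holds for $R$ if and only if it holds for every $R_\fm$, and property (a) passes from $R$ to $R_\fm$. Applying Theorem~\ref{thm:main} to $R$ and to each $R_\fm$ gives (2).
\end{proof}

The ring in Subsection~\ref{sec:commutative-example} has finite spectrum, so it satisfies (a). Hence the hypothesis on formal fibres in Corollary~\ref{cor:main}(1) cannot be dropped. Our last result shows that this hypothesis is nevertheless not necessary for closure under direct products.

\begin{proposition}\label{prop:sharp}
Let $(R,\fm,k)$ be the ring in Subsection~\ref{sec:commutative-example}, and let $R'=R[w]/(w^2,\fm w)$. Then $R$ and $R'$ have the same quotient domains, and hence the same formal fibres. Neither ring is Gorenstein at any prime. The class $\GF(R')$ is closed under direct products, whereas $\GF(R)$ is not.
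\end{proposition}

\begin{proof}
The primes of $R'$ are $\fp'=\fp\oplus kw$ and $\fm'=\fm\oplus kw$, with quotients $R/\fp$ and $k$. The artinian ring $R'_{\fp'}=R_\fp$ has a two-dimensional socle. This proves the first two assertions. The failure for $R$ is Theorem~\ref{thm:examples}(2).

Let $P$ be a minimal free resolution of $\Omega(\fm')$ over $R'$. It is unbounded, since $R'$ is not Gorenstein. For large $n$, its cycle module $Z_n$ satisfies
$$
0\ne wP_n\subseteq Z_n\subseteq\fm'P_n=\fm P_n\oplus wP_n.
$$
So $k$ is a direct summand of $Z_n$, and $k\in\thick(R',\Omega(\fm'))$. Tensoring with $K(\fm')$ gives $k\in\cS(R')$. Thus every object of $\Db(R')$ is negligible at $\fm'$. Condition (4) of Theorem~\ref{thm:main} now holds for $R'$: take $Z=\Omega(\fm')$ for $\fm'$, and any $Z$ with $Z_{\fp'}\simeq\Omega(\fp')$ for $\fp'$.
\end{proof}

\end{document}
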